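\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Korevaar's Tauberian theorem by Cauchy--Schwarz]
{Korevaar's pseudofunction Tauberian theorem\\ by Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korevaar proved that if $|a|\le M$ and a difference quotient of the Laplace
transform $f$ of $a$ has pseudofunction boundary behavior on $(-iB,iB)$, then
$\limsup_{T\to\infty}|\int_0^Ta-f(0)|\le 2M/B$. We give a one-page proof. It
consists of one Fourier inversion and one application of the Cauchy--Schwarz
inequality with Plancherel's theorem. Changing the kernel then gives a short
proof of the optimal bound of Debruyne and Vindas, in which $\pi/2$ replaces $2$.
\end{abstract}

\maketitle

\section{Introduction}

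We write $\hat g(y)=\int g(t)e^{-iyt}\,dt$. Integrals without limits are over
$\R$. Let $a:\R\to\mathbb C$ be measurable, with $|a|\le M$ and $a(t)=0$ for
$t<0$. For $x>0$ put
\[
 f(x+iy)=\int_0^\infty a(t)e^{-(x+iy)t}\,dt,\qquad
 q_x(y)=\frac{f(x+iy)-f(x)}{iy}.
\]
A \emph{pseudofunction} is the distributional Fourier transform of a bounded
measurable function $b$ with $b(t)\to0$ as $|t|\to\infty$.\footnote{Boundedness
is no restriction here. If $b$ is only locally integrable, convolve it with a
Schwartz function whose Fourier transform is $1$ on $[-B,B]$.}
Thus $q_x$ converges distributionally to a pseudofunction on $(-B,B)$ if, for
some such $b$,
\begin{equation}\label{hyp}
 \lim_{x\searrow0}\int q_x(y)\psi(y)\,dy=\int b(t)\hat\psi(t)\,dt
 \qquad\text{for all }\psi\in C_c^\infty(-B,B).
\end{equation}

\begin{theorem}[Korevaar {\cite[Theorem 1.3]{K}}]\label{main}
Suppose that, as $x\searrow0$, $f(x)$ tends to a limit $f(0)$ and $q_x$
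converges distributionally to a pseudofunction on $(-B,B)$. Then
\[
 L:=\limsup_{T\to\infty}\Big|\int_0^Ta(t)\,dt-f(0)\Big|\le\frac{2M}{B}.
\]
\end{theorem}

\subsection*{Known results and proofs}
Bounds of the form $L\le CM/B$ go back to Karamata \cite{Ka} and Ingham
\cite{I}, who assumed more at the boundary. Ingham had $C=6$. When $f$ continues
analytically across $(-iB,iB)$, Newman's contour method \cite{N} gives $C=2$
\cite{K82,Z}. For pseudofunction boundary behavior, the following arguments are
known.

\begin{enumerate}
\item Korevaar \cite{K} applies Newman's method to $f(\varepsilon+z)$ and lets
$\varepsilon\to0$. The contour produces the cutoff $(1-y^2/R^2)_+$, which is not
a test function. He therefore splits the boundary integral and uses products of
pseudofunctions with nonsmooth functions.

\item Debruyne and Vindas \cite{DV1} treat the problem by convolution methods,
within a theory built on a preliminary boundedness theorem. In \cite{DV2} they
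obtain the best possible result: $C=\pi/2$, with $\limsup_{t\to\infty}|a(t)|$ in
place of $M$. That proof shows that $\int_0^Ta$ is bounded, extends the
hypothesis to band-limited $L^1$ kernels, and then carries out a long comparison
with zig-zag functions.

\item Ingham's argument, as presented in \cite[\S3.5]{DV2}, is short. It gives
$C=\int|tK(t)|\,dt$ for a kernel $K$ of integral $1$ with $\hat K$ supported in
$[-1,1]$. With Ingham's choice, the Jackson kernel, this is
$(12\log2)/\pi\approx2.65$, which does not give Theorem~\ref{main}.
\end{enumerate}

\subsection*{What is new}
The theorems in this note are known. The contribution is the proof of
Theorem~\ref{main} in Section~\ref{s2}. The error $\int_0^Ta-f(0)$ equals
$(a*k)(T)+o(1)$ whenever $\hat k$ is smooth and agrees with $1/(iy)$ outside a
compact subset of $(-B,B)$. The point, which I have not seen used for this
theorem, is that $k$ need not be computed: a crude $L^2$ bound for $\hat k$ and
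its derivative already gives the constant $2$.

That bound is unaffected by rounding off the corners of Newman's cutoff, so the
hypothesis \eqref{hyp} can be applied exactly as it stands. The proof needs no
complex analysis, no products of distributions, no preliminary boundedness
theorem, no enlargement of the class of test functions, and no extremal function
or numerical estimate. It uses only Fourier inversion, Plancherel's theorem and
elementary integration theory.

Section~\ref{s3} is a supplement, not needed for Theorem~\ref{main}. It obtains
the optimal constant from the same identity, with a telescoping sum in place of
the zig-zag analysis of \cite{DV2}.

The ingredients are classical. Separating low and high frequencies is the method
of Wiener and Ingham. Expressing the high-frequency part through the derivative
$a$ is familiar from Bohr's inequality \cite{Bo}, and Chill and Seifert \cite{CS}
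use it for Ingham's theorem. Inequality \eqref{CB} below is the Carlson--Beurling
inequality \cite{C,Be}, with Hardy's one-line proof \cite{H}.

\section{Proof of Theorem \ref{main}}\label{s2}

\subsection*{Step 1: a kernel}
Fix $0<R<B$ and $0<\delta<B-R$. Let $\rho$ be the convolution of $\max(R,|y|)$
with an even $C^\infty$ probability density supported in $[-\delta,\delta]$. Then
$\rho$ is smooth, even and convex, $|\rho'|\le1$, and
\[
 \rho(y)\ge\max(R,|y|),\qquad\text{with equality for }|y|\ge R+\delta .
\]
In particular $0\le y\rho'\le\rho$ and $\int\rho^{-2}\,dy\le4/R$. Put
\[
 m(y)=\frac{-iy}{\rho(y)^2},\qquad
 \phi(y)=1-iy\,m(y)=1-\frac{y^2}{\rho(y)^2}.
\]
Then $\phi\in C_c^\infty(-B,B)$, and
\[
 |m|\le\frac1\rho,\qquad
 |m'|=\frac{|1-2y\rho'/\rho|}{\rho^2}\le\frac1{\rho^2}\le\frac1{R\rho}.
\]
Define $k\in L^2$ by $\hat k=m$. The Fourier transform of $tk(t)$ is
$im'\in L^1\cap L^2$. So we may take $k$ continuous for $t\ne0$, and
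$k(t)=O(1/|t|)$. By Cauchy--Schwarz and Plancherel,
\begin{equation}\label{CB}
 \|k\|_1^2\le\int\frac{dt}{1+R^2t^2}\int(1+R^2t^2)|k|^2\,dt
 =\frac1{2R}\int\big(|m|^2+R^2|m'|^2\big)\,dy .
\end{equation}
The right side is at most $R^{-1}\int\rho^{-2}\,dy\le4/R^2$. Hence
$\|k\|_1\le2/R$.

\subsection*{Step 2: an identity}
For $x>0$ let $a_x(t)=a(t)e^{-xt}$. Put $s_x(T)=0$ for $T<0$, and
\[
 s_x(T)=\int_0^Ta_x(t)\,dt-f(x)=-\int_T^\infty a_x(t)\,dt\qquad(T\ge0).
\]
This function decays exponentially, and integration by parts gives
$iy\,\hat s_x(y)=\hat a_x(y)-f(x)$. Thus $\hat s_x=q_x$. Since $1=iy\,m+\phi$,
\[
 \hat s_x=m\,\hat a_x-f(x)\,m+\phi\,q_x .
\]
So the integrable function $s_x-a_x*k+f(x)k$, which is continuous on
$(0,\infty)$, has the integrable Fourier transform $\phi q_x$. By Fourier
inversion, for every $T>0$,
\begin{equation}\label{idx}
 s_x(T)=(a_x*k)(T)-f(x)k(T)+\frac1{2\pi}\int q_x(y)\phi(y)e^{iTy}\,dy .
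\end{equation}

\subsection*{Step 3: the limit}
Let $x\searrow0$ in \eqref{idx}. Use dominated convergence for the terms
containing $a_x$, and \eqref{hyp} with $\psi(y)=\phi(y)e^{iTy}$ for the last term.
Since $\hat\psi(t)=\hat\phi(t-T)$, we get
\begin{equation}\label{id}
 \int_0^Ta(t)\,dt-f(0)
 =(a*k)(T)-f(0)k(T)+\frac1{2\pi}\int b(T+t)\hat\phi(t)\,dt .
\end{equation}
The first term on the right has modulus at most $M\|k\|_1\le2M/R$. As
$T\to\infty$, the second is $O(1/T)$, and the third tends to $0$ by dominated
convergence. Hence $L\le2M/R$ for every $R<B$, which proves the theorem. \qed

\begin{remark}
If we insert the bounds $|m|\le|y|/\max(R,|y|)^2$ and $|m'|\le1/\max(R,|y|)^2$
in \eqref{CB}, we get $\|k\|_1^2\le8/(3R^2)$. So the same proof gives the
constant $\sqrt{8/3}=1.63\ldots$, close to the optimal $\pi/2=1.57\ldots$.
\end{remark}

\section{Supplement: the optimal constant}\label{s3}

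Let $M_\infty=\limsup_{t\to\infty}|a(t)|$. The following bound is due to Debruyne
and Vindas, who also show by an example that $\pi/2$ cannot be lowered
\cite[Theorem 1.2 and \S3.2]{DV2}.

\begin{theorem}\label{sharp}
Under the hypotheses of Theorem~\ref{main}, $L\le\pi M_\infty/(2B)$.
\end{theorem}

We use the classical cotangent kernel associated with the Bohr--Favard
inequality. It comes from the best $L^1$ approximation of the sign function by
band-limited functions; see Vaaler \cite{V}. Chirre and Helfgott \cite{CH}
recently used it for Dirichlet series with meromorphic continuation. We prove
everything we need about it.

\begin{proof}
Let $m$ be any smooth function equal to $1/(iy)$ outside a compact subset of
$(-B,B)$, and let $\hat k=m$. Then $m\in L^2$ and $m'\in L^1\cap L^2$. As before,
$k$ is continuous for $t\neq 0$, is $O(1/|t|)$, and is integrable by \eqref{CB}.
So \eqref{id} holds with $\phi=1-iy\,m$. Fatou's lemma, with the majorant $M|k|$,
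gives $\limsup_{T\to\infty}|(a*k)(T)|\le M_\infty\|k\|_1$. Therefore
\begin{equation}\label{gen}
 L\le M_\infty\|k\|_1 .
\end{equation}

This remains true if ``smooth'' is weakened to ``continuous and piecewise
$C^1$''. Indeed, such an $m$ differs from the multiplier of Step~1 by a function
with compact support in $(-B,B)$. Mollifying this difference gives smooth
multipliers $m_n=\hat k_n$ of the kind above, with $m_n\to m$ and $m_n'\to m'$ in
$L^2$. By \eqref{CB} applied to $k_n-k$, we have $k_n\to k$ in $L^1$.

Now define the odd, continuous, piecewise $C^1$ function
\[
 \mu(y)=\frac1y-\frac\pi2\cot\frac{\pi y}2\quad(0<|y|<1),\qquad
 \mu(y)=\frac1y\quad(|y|\ge1),\qquad\mu(0)=0,
\]
and let $\hat\kappa=-i\mu$. For $0<R<B$, the function $k(t)=\kappa(Rt)$ has
$\hat k(y)=1/(iy)$ for $|y|\ge R$. So \eqref{gen} gives
$L\le M_\infty\|\kappa\|_1/R$, and it remains to show that $\|\kappa\|_1=\pi/2$.

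The function $\kappa$ is odd, and it tends to $0$ at infinity because
$\mu'\in L^1$. Put $S(t)=(\sin t)/t$ and recall that $\int_0^\infty S=\pi/2$ as an
improper integral. For $t>0$,
\[
 \kappa(t)=\frac1\pi\int_0^\infty\mu(y)\sin(ty)\,dy
 =\frac12-\frac12\int_0^1\cot\frac{\pi y}2\,\sin(ty)\,dy .
\]
The identity
\[
 \cot\frac{\pi y}2\,\big(\sin((t+\pi)y)-\sin(ty)\big)=\cos(ty)+\cos((t+\pi)y)
\]
gives
\[
 d(t):=\kappa(t)-\kappa(t+\pi)=\frac{S(t)+S(t+\pi)}2=\frac{\pi\sin t}{2t(t+\pi)} .
\]
Thus $\kappa(t)=\sum_{n\ge0}d(t+n\pi)$ is an alternating series whose terms
decrease in modulus. So $\kappa(t)$ has the sign of $\sin t$ for $t>0$, and
\[
 \|\kappa\|_1=2\sum_{j\ge0}\int_{2j\pi}^{(2j+1)\pi}d(t)\,dt
 =\sum_{j\ge0}\int_{2j\pi}^{(2j+2)\pi}S(t)\,dt=\frac\pi2 . \qedhere
\]
\end{proof}

\begin{remark}
The hypothesis in \cite{DV2} is phrased differently. For some constant $c$, the
functions $Q_x(y)=(f(x+iy)-c)/(x+iy)$ are assumed to converge on $(-B,B)$ to a
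local pseudofunction $Q$. This means that
$\langle Q,\phi(y)e^{iTy}\rangle\to0$ as $|T|\to\infty$ for each
$\phi\in C_c^\infty(-B,B)$. The conclusion has $c$ in place of $f(0)$.

Our proof covers this form too. In Step~2 take, for $t\ge0$,
\[
 s(t)=\int_0^ta(u)\,du-c,\qquad s_x(t)=e^{-xt}s(t),\qquad
 a_x(t)=e^{-xt}\big(a(t)-xs(t)\big).
\]
Then $\hat s_x=Q_x$ and $iy\,\hat s_x=\hat a_x-c$. Also $|a_x|\le2M+|c|$ for
$x\le1$, and $a_x\to a$ pointwise. So \eqref{id} holds with $c$ in place of $f(0)$
and with last term $\frac1{2\pi}\langle Q,\phi(y)e^{iTy}\rangle$. The rest is
unchanged.
\end{remark}

\end{document}
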